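\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\hofib}{\operatorname{hofib}}
\newcommand{\ad}{\operatorname{ad}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{Long embeddings and iterated loop spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Salvatore proved that long knots in $\R^n$ form a double loop space for $n>3$. We study whether long embeddings $\R^m\to\R^n$ form an $(m+1)$-fold loop space, a question raised by Sakai. In codimension three they always do, with a structure that extends concatenation. In each higher codimension such a structure exists for at most finitely many $m$. For every $m\geq 31$ and infinitely many $n$ the space is not homotopy equivalent to any $(m+1)$-fold loop space. We also show that Salvatore's theorem is optimal: long knots in $\R^n$, $n>3$, never form a triple loop space.
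\end{abstract}

\maketitle

\section{Introduction}

Let $Emb_{n,m}$ be the space of smooth embeddings $\R^m\to\R^n$ that are standard outside the unit ball. Throughout, the codimension $q=n-m$ is at least three. Concatenation makes $Emb_{n,m}$ a grouplike algebra over the little $m$-discs operad $E_m$, and hence an $m$-fold loop space.

Two variants of this space deloop once more. Budney \cite{Bu} constructed an $E_{m+1}$-action on framed embeddings, and embeddings modulo immersions inherit it; for $m=1$ see also Sinha \cite{Si}. Their $(m+1)$-fold deloopings have been described through operads \cite{DH,Tu,BW,DT} and through smoothing theory \cite{Sa,ST}. For the space $Emb_{n,m}$ itself, the same methods give an $m$-fold delooping.

The case $m=1$ is special. Salvatore \cite{Sal} proved that $Emb_n=Emb_{n,1}$ is a double loop space for $n>3$, and Boavida de Brito and Weiss \cite{BW} extended this to the stages of the Taylor tower. Sakai \cite[Question 2]{Sa} asked whether the analogue holds for general $m$. We know of no case with $m\geq2$ that has been decided.

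We call a space a $k$-fold loop space if it is weakly equivalent to some $\Omega^kY$. We say that {\em concatenation extends} if $Emb_{n,m}\simeq\Omega^{m+1}Y$ as $E_m$-algebras for some $Y$. Our first result generalizes Salvatore's theorem on $Emb_4$ to knots of all dimensions.

\begin{thm}\label{three}
For every $m\geq 2$ the space $Emb_{m+3,m}$ is an $(m+1)$-fold loop space, and concatenation extends.
\end{thm}

The reason is that $O_3$ has a homotopy theoretic complement in the monoid of self-equivalences of $S^2$. No higher codimension behaves in this way.

\begin{thm}\label{higher}
Fix $q\geq4$. Then concatenation on $Emb_{m+q,m}$ extends for at most finitely many $m$.
\end{thm}

This answers Sakai's question in the negative. It leaves room for a delooping unrelated to concatenation, which is harder to exclude because Whitehead products are not invariants of the underlying space of a loop space. The next theorem excludes it for infinitely many pairs $(n,m)$.

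\begin{thm}\label{abstract}
For every $m\geq31$ there is an integer $e$ with the following property. If $n>m+2$ and $n\equiv m+2 \pmod{2\cdot 5^e}$, then $Emb_{n,m}$ is not an $(m+1)$-fold loop space.
\end{thm}

The obstruction is $5$-primary. It comes from a family of knots whose normal bundle detects $\beta_1\in\pi^s_{38}$, and it is non-zero because the root invariant of $\beta_1$ is $\beta_1^5$.

Finally we bound the number of deloopings from above. A non-zero Browder bracket, as found in \cite{Sal,Sa2} for variants of $Emb_n$, shows that one given double loop structure does not deloop. The following statement concerns all structures.

\begin{thm}\label{sharp}
If $(n,m)\neq(5,2)$, then $Emb_{n,m}$ is not an $(m+2)$-fold loop space. In particular $Emb_n$ is not a triple loop space for any $n>3$.
\end{thm}

Thus the largest $k$ for which $Emb_{n,m}$ is a $k$-fold loop space is $m$ or $m+1$, except possibly for $Emb_{5,2}$, and both values occur. We do not determine this number for every pair $(n,m)$, and our proofs give no explicit bound in Theorem \ref{higher} or for $e$. A complete answer must include at least one further positive case, since $Emb_{9,2}$ is a triple loop space (Proposition \ref{two}).

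\medskip

The paper is organized as follows. Section \ref{s2} recalls the smoothing theory model and proves Theorem \ref{three}. Section \ref{s3} proves Theorem \ref{higher} using Neisendorfer localization. Section \ref{s4} proves Theorem \ref{abstract}. Section \ref{s5} proves Theorem \ref{sharp}, using Salvatore's cosimplicial model when $m=1$.

\section{Stiefel manifolds and codimension three}\label{s2}

Let $Top_n$ be the group of homeomorphisms of $\R^n$, and $Top_{n,m}$ the subgroup fixing $\R^m$ pointwise. Let $G_r$ be the monoid of self-equivalences of $S^{r-1}$, and $H_r\subset G_{r+1}$ the monoid of based self-equivalences of $S^r$. A quotient $M/N$ means the homotopy fiber of $BN\to BM$. We write $Z\langle c\rangle$ for the $c$-connected cover of $Z$. Put
$$V_{n,m}=O_n/O_q,\qquad V^t_{n,m}=Top_n/Top_{n,m},\qquad F_{n,m}=\hofib(V_{n,m}\to V^t_{n,m}).$$
The action of $Top_{n,m}$ on $\R^n-\R^m\simeq S^{q-1}$ gives a map $BTop_{n,m}\to BG_q$ extending the standard map on $BO_q$. It induces a map $V^t_{n,m}\to G_n/G_q$. We use two known results, for $n\geq5$.

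\begin{thm}[{\cite{Sa}, \cite[Theorem B]{ST}}]\label{model}
There is an equivalence of $E_m$-algebras $Emb_{n,m}\simeq\Omega^mF_{n,m}$.
\end{thm}

\begin{thm}[{Millett \cite{Mil}, Lashof \cite{La}; see \cite[\S2.5]{ST}}]\label{millett}
The map $V^t_{n,m}\to G_n/G_q$ is $(2n-m-3)$-connected.
\end{thm}

The next lemma produces the extra delooping. The case $C=*$ is the argument used for $m=1$ in \cite{BW}.

\begin{lem}\label{complement}
Let $A\to X\to B\leftarrow C$ be based maps such that the homotopy pullback $A\times_BC$ is contractible. Then $\hofib(A\to X)\simeq\Omega(X\times_BC)$.
\end{lem}

\begin{proof}
The map $A\times_BC\to X\times_BC$ is a homotopy pullback of $A\to X$, so the two maps have the same homotopy fiber.
\end{proof}

{\em Proof of Theorem \ref{three}.}
Let $q=3$, and let $X$ be the homotopy pullback of $BO_n\to BTop_n\leftarrow BTop_{n,m}$. The space $F_{n,m}$ is the total homotopy fiber of the square formed by $BO_3$, $BO_n$, $BTop_{n,m}$ and $BTop_n$. Hence $F_{n,m}\simeq\hofib(BO_3\to X)$.

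We apply Lemma \ref{complement} to
$$BO_3\longrightarrow X\longrightarrow BG_3\longleftarrow C=BH_2\langle2\rangle.$$
Since $O_3/O_2\to G_3/H_2\simeq S^2$ is an equivalence, we have $BO_3\times_{BG_3}BH_2\simeq BO_2$. Therefore $BO_3\times_{BG_3}C$ is the homotopy fiber of the map from $BO_2$ to the second Postnikov section of $BH_2$.

This map is an equivalence. Indeed $O_2\to H_2$ is bijective on $\pi_0$, on $\pi_1$ it is the isomorphism $J:\pi_1(SO_2)\to\pi_3(S^2)$, and $O_2$ has no higher homotopy. So $F_{n,m}\simeq\Omega(X\times_{BG_3}C)$, and Theorem \ref{model} gives
$$Emb_{m+3,m}\simeq\Omega^{m+1}(X\times_{BG_3}C)$$
as $E_m$-algebras. $\Box$

\medskip

{\em Remark.} The contractibility used here is a delooped form of Hansen's splitting of the identity component of $G_3$ as $SO_3\times H_2\langle1\rangle$ \cite{Ha}. By \cite[Theorem B]{ST} the space of framed embeddings is $\Omega^{m+1}X$. So the projection $X\times_{BG_3}C\to X$ gives an $(m+1)$-fold loop map from unframed to framed embeddings, as in \cite[Theorem 3]{Sal}.

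\begin{prop}\label{two}
The space $F_{9,2}$ is a loop space, so that $Emb_{9,2}$ is a triple loop space. For every odd $n\geq5$ the space $F_{n,2}$ is a loop space after inverting $2$.
\end{prop}

\begin{proof}
Let $M$ be the space of maps $S^1\to S^{n-1}$ commuting with the antipodal maps. Sending a homeomorphism $f$ to
$$v\mapsto \frac{f(v)-f(-v)}{|f(v)-f(-v)|}$$
defines a map $V^t_{n,2}\to M$. Evaluation at a point is a fibration $M\to S^{n-1}$ with fiber $\Omega S^{n-1}$.

Let $T=\hofib(V^t_{n,2}\to S^{n-1})$. Taking fibers over $S^{n-1}$ gives $F_{n,2}\simeq\hofib(S^{n-2}\to T)$. The composite $S^{n-2}\to T\to\Omega S^{n-1}$ parametrizes the meridians, so it is the suspension map. It has a left homotopy inverse for $n=9$, and for every odd $n$ after inverting $2$. In these cases Lemma \ref{complement} with $C=*$ gives
\begin{equation}\label{R}
F_{n,2}\simeq\Omega R,\qquad R=\hofib(T\to S^{n-2}).
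\end{equation}
\end{proof}

\section{Localization and higher codimension}\label{s3}

Fix $q\geq4$ and a prime $p>q$. Let $S$ be the $p$-completion of $S^3$. Let $L$ be Neisendorfer's localization \cite{Ne}, which inverts the map $B\Z/p\to*$ and the mod $p$ homology equivalences. It has the following properties.
\begin{enumerate}
\item The space $S$ is $L$-local, by Miller's theorem \cite{Mi}.
\item $LZ\simeq*$ if $Z$ is a simply connected infinite loop space \cite{McG}.
\item A map of connected spaces with homotopy fiber $Z$ is an $L$-equivalence if $LZ\simeq*$ \cite[1.H.1]{DF}.
\item $L$ sends double loop spaces to double loop spaces \cite[3.A.1]{DF}.
\end{enumerate}
Applying (2) and (3) to the Postnikov tower of the fiber, we obtain:
\begin{enumerate}
\item[(5)] A map of $2$-connected spaces is an $L$-equivalence if some connected cover of its homotopy fiber is an infinite loop space. In particular $Z\langle c\rangle\to Z$ is an $L$-equivalence for $2$-connected $Z$.
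\end{enumerate}

Let $\iota:S^3\to SO_3\subset SO_q$ be given by the double cover. At the prime $p$ the group $SO_q$ is a product of odd spheres, and $\iota$ is not divisible by $p$. So there is a map $r:SO_q\to S$ such that $r\iota$ is a $p$-adic equivalence. Put
$$F_\infty=\hofib(O/O_q\to G/G_q),\qquad U=(\Omega F_\infty)\langle3\rangle .$$
The map $F_\infty\to O/O_q\to BO_q$ gives a map $U\to SO_q$. Let $u:U\to S$ be its composite with $r$.

\begin{lem}\label{nofactor}
The map $u$ does not factor through a double loop space.
\end{lem}

\begin{proof}
The space $F_\infty$ is also the homotopy fiber of $G_q/O_q\to G/O$. Thus $\Omega F_\infty\to O_q$ factors through $P=\hofib(O_q\to G_q)$, and the fiber of $\Omega F_\infty\to P$ is the infinite loop space $\Omega^2(G/O)$. By (5) the map $U\to P\langle2\rangle$ is an $L$-equivalence.

Since $q\geq4$, the map $SO_3\to G_q$ factors through $H_3$, and $\pi_3(H_3)=\pi_6(S^3)=\Z/12$. So $12\iota$ lifts to $P\langle2\rangle$. As $p\geq5$, the composite $S^3\to P\langle2\rangle\to S$ is a $p$-adic equivalence.

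Suppose that $u$ factors through a double loop space $D$. By (1) this $p$-adic equivalence factors as
$$S^3\to L(P\langle2\rangle)\simeq LU\to LD\to S .$$
By (4) it then extends over $\Omega^2S^5$, so the double suspension is injective on the $p$-torsion of $\pi_*(S^3)$. But $\alpha_1\circ\alpha_1\in\pi_{4p-3}(S^3)$ is non-zero and vanishes on $S^5$ \cite[Ch.~XIII]{To}.
\end{proof}

{\em Proof of Theorem \ref{higher}.}
Let $U_m=(\Omega F_{m+q,m})\langle3\rangle$. The natural maps $F_{m+q,m}\to F_\infty$ induce maps $U_m\to U$. By Theorem \ref{millett} their connectivity tends to infinity with $m$.

Suppose that concatenation extends for a given $m$. By Theorem \ref{model} and the recognition principle, $F_{m+q,m}\langle m-1\rangle$ is a loop space. So a highly connected cover of $U_m$ is a double loop space, and by (4) and (5) so is $LU_m$. The restriction of $u$ to $U_m$ factors through $LU_m$, and therefore extends over $\Omega^2\Sigma^2U_m$.

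Now suppose that this happens for infinitely many $m$. Let $S_d$ be the $d$-th Postnikov section of $S$. Let $\mathcal E_d\subset[\Omega^2\Sigma^2U,S_d]$ be the set of classes extending the composite $U\to S\to S_d$. Taking $m$ large shows that $\mathcal E_d$ is non-empty. It is finite, because $U$ is $3$-connected of finite type and $\pi_i(S)$ is finite for $i>3$.

Hence the inverse limit of the sets $\mathcal E_d$ is non-empty, and an element of it is realized by a map $\Omega^2\Sigma^2U\to S$. The groups $[\Sigma U,S_d]$ are also finite, so $[U,S]\to\lim_d[U,S_d]$ is injective. Our map therefore extends $u$, contradicting Lemma \ref{nofactor}. $\Box$

\section{An obstruction from the root invariant}\label{s4}

In this section everything is localized at $5$. Recall that for $0<i<38$ the stable stem $\pi_i^s$ vanishes unless $i\equiv7\pmod 8$, and that $\pi^s_{38}=\Z/5$ is generated by $\beta_1$. We first find $\beta_1$ in the normal bundle of a family of knots.

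\begin{prop}\label{beta}
Let $m\geq31$, let $k\geq m$ be divisible by $5$, and let $q=2k+2$. There is a map $Emb_{n,m}\to\Omega^{m-1}S^{4k-1}$ whose image on homotopy groups contains $\beta_1\in\pi_{4k+37}(S^{4k-1})$.
\end{prop}

\begin{proof}
At odd primes $SO_{2k+2}\simeq SO_{2k+1}\times S^{2k+1}$ and $SO_{2k+1}/SO_{2k-1}\simeq S^{4k-1}$. The required map is the $(m-1)$-fold looping of
\begin{equation}\label{nu}
\Omega F_{n,m}\to\Omega V_{n,m}\to SO_{2k+2}\to SO_{2k+1}\to S^{4k-1}.
\end{equation}
Consider the fibration
$$S^{4k-1}\to W'=SO_{2k+17}/SO_{2k-1}\to W=SO_{2k+17}/SO_{2k+1}.$$
We claim that $\beta_1$ maps to zero in $\pi_{4k+37}(W')$.

The cohomology of $W'$ is exterior on classes $x_k,\dots,x_{k+8}$, with $x_i$ in degree $4i-1$. Up to sign
$$P^jx_k=\binom{2k-1}{j}x_{k+2j},$$
and this is non-zero for $j\leq4$ because $5$ divides $k$. The group in question is stable, and it equals $\pi_{38}(Y)$ for a spectrum $Y$ with one cell in each dimension $0,4,\dots,32$. Since $\pi_i^s=0$ for $i\equiv3\pmod8$ in this range, the cells of dimension divisible by $8$ form a wedge summand $Y_0$.

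The unit $S^0\to BP$ extends over $Y_0$, because $BP$ has no odd homotopy. The extension is a mod $5$ cohomology isomorphism below degree $40$, since in that range both sides have the basis $P^j(1)$, $0\le j\leq4$. Its cofiber is thus $39$-connected, and $\pi_{38}(Y_0)$ injects into $\pi_{38}(BP)=0$. This proves the claim.

So $\beta_1$ is the boundary of a class $a\in\pi_{4k+38}(W)$. The inclusions $SO_{2k+1}\subset SO_q$ and $SO_{2k+17}\subset SO_n$ give a map $W\to V_{n,m}$. It remains to show that $a$ vanishes in $V^t_{n,m}$. It then lifts to $F_{n,m}$, and \eqref{nu} sends the lift to $\beta_1$.

The space $W$ has no cells of dimension strictly between $4k+31$ and $8k+10$. Thus $a$ comes from the $(4k+31)$-skeleton $E$ of $W$. The map $W\to G_n/G_q$ factors through $H_{2k+17}/H_{2k+1}$, whose homotopy groups are
$$\pi_i(H_{2k+17},H_{2k+1})\cong\pi_{i+2k+1}(\Omega^{16}S^{2k+17},S^{2k+1}).$$
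By Serre's theorem on the double suspension these vanish for $i<8k+7$. Hence $E\to G_n/G_q$ is null. By Theorem \ref{millett} the homotopy fiber of $V^t_{n,m}\to G_n/G_q$ is $(4k+m)$-connected. Since $m\geq31$, the map $E\to V^t_{n,m}$ is null as well.
\end{proof}

We next recall some facts on extended powers \cite[Ch.~V]{BMMS}. Let $B_a^b$ be the stunted spectrum of $B\Sigma_5$, with one cell in each dimension in $[a,b]$ congruent to $0$ or $-1$ modulo $8$. Write $B_a=B_a^\infty$.
\begin{enumerate}
\item[(a)] The extended power $D_5S^d$ is $\Sigma^dB_{4d}$, and the suspension map $\Sigma D_5S^d\to D_5S^{d+1}$ collapses the lower cells.
\item[(b)] The Spanier--Whitehead dual of $B_a^b$ is $\Sigma B_{-b-1}^{-a-1}$.
\item[(c)] If $s$ is divisible by a high enough power of $5$, depending on $b-a$, then $B_{a+8s}^{b+8s}\simeq\Sigma^{8s}B_a^b$, compatibly with the collapse maps.
\end{enumerate}
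We also need two deeper results. The first is Gunawardena's theorem \cite{AGM}. The second follows from the root invariant $R(\beta_1)=\beta_1^5$, which holds up to a unit \cite[\S11]{Be}; see also \cite{MR}.
\begin{enumerate}
\item[(d)] The homotopy limit of the spectra $B_{-t}$, as $t\to\infty$, is the $5$-completion of $S^{-1}$.
\item[(e)] The composite $S^{37}\xrightarrow{\beta_1^5}S^{-153}\subset B_{-153}$ is essential.
\end{enumerate}
The use of root invariants to control extended powers and desuspension goes back to Jones \cite{Jo} and Mahowald--Ravenel \cite{MR}.

For odd $m\geq1$ put $T_m=\Sigma^{38}B_{152-4m}^{152}$. Let $\omega$ be the composite
$$T_m\longrightarrow S^{190}\xrightarrow{\ \beta_1^5\ }S^0\longrightarrow B_0$$
of the pinch onto the top cell, $\beta_1^5$, and the inclusion of the bottom cell.

\begin{lem}\label{nolift}
For some $t$ the map $\omega$ does not lift to $B_{-t}$.
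\end{lem}

\begin{proof}
The bottom cell of $B_0=\Sigma^\infty(B\Sigma_5)_+$ splits off. By (b) the map $T_m\to S^0$ is dual to $\beta_1^5$ on the bottom cell of $B_{-153}^{4m-153}$, up to suspension. So $\omega$ is essential by (e).

Since $m$ is odd, $T_m$ is rationally trivial, and the groups $[T_m,B_{-t}]$ are finite. If $\omega$ lifted to every $B_{-t}$, it would therefore lift to the homotopy limit, and by (d) it would factor through $S^{-1}$. But every map $S^{-1}\to B_0$ is null.
\end{proof}

\begin{lem}\label{noext}
Let $m$ be odd, let $s>0$ be divisible by a high enough power of $5$, and put $j=2s+38-m$. Then the adjoint $S^j\to\Omega^{m-1}S^{2s-1}$ of $\beta_1$ does not extend over $\Omega^{m+1}S^{j+m+1}$.
\end{lem}

\begin{proof}
Fix $t$ as in Lemma \ref{nolift}, and an even $r>0$ with $4(m+r)\geq t$. We take $s$ large compared with $m$ and $r$. Put $h=2s-m$, so that $j$, $h$ and $h-r$ are odd. Represent $\beta_1$ by a map $\beta:S^j\to S^h$.

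Write $\Gamma X$ for the cofiber of $X\to QX=\Omega^\infty\Sigma^\infty X$. The fifth stage $F_5X$ of the May filtration of $QX$ gives natural maps
$$\Gamma X\leftarrow F_5X/X\to D_5X,$$
which commute with the suspension maps of these functors. Let $X=S^d$ with $d$ odd. Then the left map is $(6d-1)$-connected. The right map is an equivalence, because $D_iS^d$ is contractible for $1<i<5$. Below, $d-2s$ is bounded, and the complexes mapping to $\Gamma S^d$ have dimension at most $5d$ plus a constant. So we may replace $\Gamma S^d$ by $D_5S^d$ and treat maps into it as stable maps.

Let $C$ be the $(5j+4m)$-skeleton of $QS^j$, so that
$$C/S^j=\Sigma^jB_{4j}^{4(j+m)}.$$
By the Blakers--Massey theorem, $C$ is the mapping cone of a map $Z\to S^j$ with $\Sigma Z=C/S^j$. The map $\Omega^{m+1}S^{j+m+1}\to QS^j$ is $(5j+4m+6)$-connected, so $C$ lifts to its source. An extension as in the statement would thus give a map $g:C\to\Omega^{m-1}S^{2s-1}$ extending $\beta$. Suppose that $g$ exists.

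Regard $g$ as a map to $QS^h=\Omega^{m-1}QS^{2s-1}$. It agrees on $S^j$ with $g_0=Q\beta|_C$. So up to homotopy rel $S^j$, the map $g_0$ is obtained from $g$ by the coaction of some $\phi:C/S^j\to QS^h$. Let
$$\rho:\Omega^{m-1}QS^{2s-1}\to\Omega^{m-1}\Gamma S^{2s-1}$$
be the projection. Since $\rho g$ is constant, the map on $C/S^j$ induced by $\rho g_0$ is homotopic to $\rho\phi$. Take adjoints and compose with $\Sigma D_5S^{2s-1}\to D_5S^{2s}$. We get two descriptions of one stable map
$$\omega':\Sigma^m(C/S^j)\to D_5S^{2s}=\Sigma^{2s}B_{8s}.$$

From $\rho g_0$ and naturality, $\omega'$ is the composite
$$\Sigma^m(C/S^j)\to\Sigma^mD_5S^j\to D_5S^{j+m}\xrightarrow{D_5\beta_1}D_5S^{2s}.$$
By (a), the map to $D_5S^{j+m}$ pinches onto the top cell and includes it as the bottom cell. On that cell $D_5\beta_1$ is $\beta_1^5$ followed by the inclusion of the bottom cell of $D_5S^{2s}$.

On the other hand, $C/S^j$ is a suspension $\Sigma^rZ'$, and $\phi$ is a stable map. So $\phi$ factors as $\Sigma^rZ'\to\Sigma^rQS^{h-r}\to QS^h$. From $\rho\phi$ we see that $\omega'$ lifts to
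$$\Sigma^{m+r}D_5S^{h-r}=\Sigma^{2s}B_{8s-4(m+r)}.$$

Only the cells of these stunted spectra between dimensions $8s-4(m+r)$ and $8s+192$ are involved. If $s$ is divisible by a high enough power of $5$, then (c) identifies $\omega'$ with a unit multiple of $\Sigma^{10s}\omega$. It also turns the lift of $\omega'$ into a lift of $\omega$ to $B_{-4(m+r)}$. This contradicts the choice of $t$.
\end{proof}

{\em Proof of Theorem \ref{abstract}.}
Write $n=m+2+2k$, where $k>0$ is divisible by a high power $5^e$, and put $s=2k$. Suppose that $Emb_{n,m}$ is an $(m+1)$-fold loop space. Then every based map $S^j\to Emb_{n,m}$ extends over $\Omega^{m+1}S^{j+m+1}$.

If $m$ is odd, apply this to the class of Proposition \ref{beta} and compose with the map to $\Omega^{m-1}S^{2s-1}$. The result contradicts Lemma \ref{noext}. If $m$ is even, apply the same argument to the $(m+2)$-fold loop space $\Omega Emb_{n,m}$ and its map to $\Omega^mS^{2s-1}$, using Lemma \ref{noext} for $m+1$. $\Box$

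\section{Obstructions to a further delooping}\label{s5}

In this section $p$ is an odd prime. We use that $\Omega^kS^{2d+1}$ is atomic at $p$ for $k<2d$: a self-map that is an isomorphism on the lowest non-zero reduced mod $p$ homology group is a $p$-local equivalence. This is due to Selick \cite{Se} for $k=3$, and to Campbell, Peterson and Selick \cite{CPS} in general.

We begin with $m=1$. Let $\K(k)$ be the $k$-th space of the Kontsevich operad, a model for the configuration space of $k$ points in $\R^n$. By \cite{CG} the algebra $\mathcal U_k=H_*(\Omega\K(k);\F_p)$ is generated by primitive classes $t_{ij}=(-1)^nt_{ji}$ of degree $n-2$. The relations, for distinct indices, are
$$[t_{ij},t_{ik}+t_{jk}]=0,\qquad[t_{ij},t_{kl}]=0,$$
where brackets are graded commutators. The classes $t_{1k},\dots,t_{k-1,k}$ generate a free associative algebra, and $\mathcal U_k$ is additively its tensor product with $\mathcal U_{k-1}$.

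Let $\psi=\psi(t_{13},t_{23})\in\mathcal U_3$ be a non-commutative polynomial. For disjoint sets of indices write $\psi^{I,J,K}=\psi(t_{IK},t_{JK})$, where $t_{IK}=\sum_{i\in I,\,k\in K}t_{ik}$. The cofaces of $\K^*$ add or double a point. So the alternating sum of the cofaces kills $\psi$ exactly when the linearized pentagon equation holds:
\begin{equation}\label{pent}
\psi^{2,3,4}-\psi^{12,3,4}+\psi^{1,23,4}-\psi^{1,2,34}+\psi^{1,2,3}=0 .
\end{equation}
Put $x=[t_{13},t_{23}]$.

\begin{lem}\label{cocycle}
If $Emb_n$ is a triple loop space, then for every odd prime $p$ equation \eqref{pent} has a solution $\psi=x^p+\ell$, where $\ell$ is a Lie polynomial of length $2p$ in $t_{13},t_{23}$.
\end{lem}

\begin{proof}
Let $\Phi^k$ be the homotopy fiber of the direction map $\K(k)\to(S^{n-1})^{k(k-1)/2}$. The proof of \cite[Theorem 1]{Sal} shows that $Emb_n$ is the homotopy totalization of $\Phi^*$. Since $\Phi^k$ is contractible for $k\leq2$, the third stage of the totalization tower is $\Omega^3\Phi^3$. Let $\varepsilon:Emb_n\to\Omega^3\Phi^3$ be the projection.

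Because $\varepsilon$ lifts to the fourth stage, its composite with $\sum(-1)^i\Omega^3d^i$ is null. For $k\geq4$ the $k$-th layer of the tower is $\Omega^kN^k$, where $N^k$ is the total fiber of the cube of codegeneracies of $\K(k)$. This fiber is $(k-1)(n-2)$-connected \cite{Si}, so $\varepsilon$ is onto on $\pi_{2n-6}$.

The space $\Phi^3$ is the homotopy fiber of $S^{n-1}\vee S^{n-1}\to S^{n-1}\times S^{n-1}$. It is a wedge of spheres given by iterated Whitehead products. Its loop homology is the free subalgebra of $\mathcal U_3$ on the elements $\ad(t_{13})^i\ad(t_{23})^jx$, with $i,j\geq0$. Let $\Phi^3\to S^{2n-3}$ be the projection onto the bottom sphere, which corresponds to $x$.

If $Emb_n$ is a triple loop space, a map $S^{2n-6}\to Emb_n$ hitting this sphere extends over $\Omega^3S^{2n-3}$. By atomicity the composite
$$\Omega^3S^{2n-3}\to Emb_n\to\Omega^3\Phi^3\to\Omega^3S^{2n-3}$$
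is a $p$-local equivalence. So some class $\xi\in H_*(Emb_n;\F_p)$ maps to $Q^{n-2}\iota$, the Dyer--Lashof operation on the bottom class of $\Omega^3S^{2n-3}$. The double homology suspension of $Q^{n-2}\iota$ is $x^p\in H_*(\Omega S^{2n-3})$.

Let $\psi$ be the image of $\xi$ under the adjoint $\Sigma^2Emb_n\to\Omega\Phi^3$ of $\varepsilon$. It comes from a suspension, so it is primitive and satisfies \eqref{pent}. It projects to $x^p$. The primitives of a tensor algebra are spanned by Lie elements and iterated $p$-th powers of even Lie elements. In length $2p$ the only such power in $H_*(\Omega\Phi^3)$ is a multiple of $x^p$. Hence $\psi=x^p+\ell$.
\end{proof}

In the next lemma, the even case resembles the derivation of the hexagon from the pentagon \cite{BD}. The odd case keeps only the terms linear in $t_{34}$, as in Kuno's emergent pentagon equation \cite{Ku}.

\begin{lem}\label{nosol}
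Equation \eqref{pent} has no solution $x^p+\ell$ as above if $n$ is even and $p=5$, or if $n$ is odd and $p=3$.
\end{lem}

\begin{proof}
Suppose that $\psi=x^p+\ell$ is a solution. Write $a=t_{14}$, $b=t_{24}$, $c=t_{34}$.

{\em Even $n$.} The element $t_{12}+t_{13}+t_{23}$ is central in $\mathcal U_3$. Hence $\Sigma_3$ preserves the Lie polynomials of length at least two in $t_{13},t_{23}$, and it acts on $x$ by the sign. The antisymmetrization of $\psi$ is thus a polynomial $\Psi=6x^5+\ell'$ in $t_{13},t_{23}$, with $\ell'$ a Lie polynomial. It is non-zero by the Poincar\'e--Birkhoff--Witt theorem.

Take the signed sum of \eqref{pent} over the twelve orderings of the indices in which $1$ precedes $2$. The bar differential is a derivation of the shuffle product, so the result is $\Psi^{2,3,4}-\Psi^{12,3,4}+\Psi^{1,3,4}=0$. That is,
$$\Psi(a+b,c)=\Psi(a,c)+\Psi(b,c)$$
in the free algebra on $a,b,c$. So every word of $\Psi$ contains the first variable exactly once. By antisymmetry the same holds for the second variable. This is impossible in length $10$.

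{\em Odd $n$.} The algebra $\mathcal U_4$ acts on $\mathcal U_4\otimes_{\mathcal U_3}\F_3=\F_3\langle a,b,c\rangle$. The elements $a,b,c$ act by left multiplication. By the relations, $t_{13}$ and $t_{23}$ act by the odd derivations
\begin{align*}
t_{13}&:\quad a\mapsto ac+ca,\quad b\mapsto0,\quad c\mapsto-(ac+ca),\\
t_{23}&:\quad a\mapsto0,\quad b\mapsto bc+cb,\quad c\mapsto-(bc+cb).
\end{align*}
We apply \eqref{pent} to $1$ and read off the coefficient of $cw$, where $w\neq b^5$ is a word of length $5$ in $a,b$. Write $\psi_v$ for the coefficient of a word $v$ in $\psi(a,b)$. The first and last terms of \eqref{pent} contribute nothing. The second contributes $-\psi_{baaaaa}$ and the third $\psi_{bw}$.

The fourth term is $-\psi(t_{13}+a,\,t_{23}+b)\cdot1$. Work modulo words that contain $c$ at least twice, or once but not as the first letter. These span a subspace invariant under both operators. For a word $v$ in $a,b$, the operator $t_{13}+a$ sends $cv$ to $-cav$. It sends $v$ to $av+cv$ if $v$ starts with $a$, and to $av$ otherwise. The operator $t_{23}+b$ behaves symmetrically. So if $w^{(i)}$ denotes $w$ with its $i$-th letter doubled, then
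\begin{equation}\label{word}
-\psi_{baaaaa}+\psi_{bw}+\sum_{i=1}^5(-1)^i\psi_{w^{(i)}}=0 .
\end{equation}

Put $A=a^2$, $B=b^2$, $y=[A,b]$, $z=[B,a]$, and now write $x$ for $ab+ba$. The Lie algebra generated by these five elements is stable under $\ad a$ and $\ad b$. It therefore contains all Lie polynomials of length at least two.

In bidegree $(5,1)$ it is spanned by $[A,[A,x]]$, in which $baaaaa$ has coefficient $1$. Equation \eqref{word} for $w=baaaa$ reads $\psi_{baaaaa}=0$, so the part of $\psi$ of bidegree $(5,1)$ vanishes. For $w=aabab$, $aaabb$, $aaaab$ and $abaaa$ we then get
\begin{gather*}
\psi_{baabab}-\psi_{aabbab}+\psi_{aabaab}-\psi_{aababb}=0,\qquad\psi_{baaabb}=\psi_{aaaabb},\\
\psi_{baaaab}=\psi_{aaaabb},\qquad\psi_{babaaa}+\psi_{abbaaa}=0 .
\end{gather*}
Hence $\Lambda_1(\psi)+\Lambda_2(\psi)=0$, where
\begin{align*}
\Lambda_1(\psi)&=\psi_{baabab}-\psi_{aabbab}-\psi_{aababb}-\psi_{baaabb},\\
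\Lambda_2(\psi)&=\psi_{aabaab}+\psi_{baaaab}-\psi_{babaaa}-\psi_{abbaaa}.
\end{align*}
The tables list these coefficients for $x^3$ and for spanning sets of the Lie polynomials of bidegrees $(3,3)$ and $(4,2)$.
$$\begin{array}{c|cccc|c}
 &baabab&aabbab&aababb&baaabb&\Lambda_1\\ \hline
x^3&1&0&0&0&1\\
{[A,[x,B]]}&0&-1&1&0&0\\
{[B,[x,A]]}&0&0&1&-1&0\\
{[y,z]}&0&0&-1&1&0
\end{array}$$
$$\begin{array}{c|cccc|c}
 &aabaab&baaaab&babaaa&abbaaa&\Lambda_2\\ \hline
{[x,[x,A]]}&1&-2&1&1&-3\\
{[A,[A,B]]}&0&0&0&0&0\\
y^2&1&-1&0&0&0
\end{array}$$
So $\Lambda_1(\psi)+\Lambda_2(\psi)=1$ in $\F_3$, a contradiction.
\end{proof}

For $m\geq2$ we use the following criterion.

\begin{lem}\label{sphere}
Let $W$ be a sphere or a Stiefel manifold, simply connected, and let $2d-1\geq m+2$. Suppose that a map $K\to\Omega^mW[\frac12]$ is rationally non-zero on $\pi_{2d-1-m}$. Then $K$ is not an $(m+2)$-fold loop space.
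\end{lem}

\begin{proof}
For almost all $p$ the space $\Omega W$ is $p$-locally a finite product of odd spheres and loop spaces of odd spheres \cite{MW}. So for large $p$ there is a map $K\to\Omega^mS^{2d-1}_{(p)}$ sending a class in $\pi_{2d-1-m}(K)$ to a generator.

If $K$ is an $(m+2)$-fold loop space, this class extends over $\Omega^{m+2}S^{2d+1}$. By atomicity the composite
$$\Omega^mS^{2d-1}\to\Omega^{m+2}S^{2d+1}\to K\to\Omega^mS^{2d-1}_{(p)}$$
is a $p$-local equivalence. But $d\geq2$, so the double suspension has a kernel of order $p$ on $\pi_{2pd-3}(S^{2d-1})$, by the odd primary Hopf invariant one theorem. This is a contradiction.
\end{proof}

{\em Proof of Theorem \ref{sharp}.}
For $m=1$ combine Lemmas \ref{cocycle} and \ref{nosol}.

Suppose that $m\geq3$, or that $m=2$ and $n$ is even. Put $i=\lfloor n/2\rfloor-1$. Then $q\leq2i$ and $n\leq4i-1\leq2n-5$. Choose $\gamma\in\pi_{4i-1}(SO_n)$ detected by the Pontryagin class $p_i$. Its image in $V_{n,m}$ has infinite order, because $p_i$ is zero or decomposable in $BSO_q$. By \cite{BW} there is a fiber sequence
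$$Emb_{n,m}\to\Omega^mV_{n,m}\to\Omega^m\mathrm{Map}^h(E_m,E_n),$$
whose second map comes from the action of $O_n$ on the operad $E_n$.

Fresse, Turchin and Willwacher \cite{FTW} prove that $\mathrm{Map}^h(E_m,E_n)\to\mathrm{Map}^h(E_m,E_n^\Q)$ is a rational equivalence. Their low degree computation shows that the identity component of $\mathrm{Map}^h(E_n,E_n^\Q)$ has no homotopy in degrees from $n$ to $2n-4$. Hence the image in $V_{n,m}$ of a non-zero multiple of $\gamma$ comes from $Emb_{n,m}$. Lemma \ref{sphere} applies with $W=V_{n,m}$ and $d=2i$.

Finally let $m=2$ and let $n\geq7$ be odd, so that $q\geq5$ is odd. Invert $2$ and use the space $R$ of \eqref{R}. Consider the homomorphisms
$$\pi_{2q-2}R\to\pi_{2q-2}V^t_{n,2}\to\pi_{2q-2}(G_n/G_q)\to\pi_{2q-3}G_q\to\pi_{2q-3}S^{q-1}.$$
Each is rationally onto. For the first, $S^{n-1}$ and $S^{n-2}$ have finite $\pi_{2q-2}$. For the second, use Theorem \ref{millett}. For the last two, recall that for odd $r$ the identity component of $G_r$ is rationally $S^{2r-3}$, detected by evaluation in $S^{r-1}$. So the map $Emb_{n,2}\to\Omega^3R\to\Omega^2S^{q-1}[\frac12]$ is rationally non-zero on $\pi_{2q-5}$. Lemma \ref{sphere} applies with $W=S^{q-1}$ and $d=q-1$. $\Box$

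\end{document}
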